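\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{A short proof of the blowup property\\ in the probe method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The probe method detects an unknown obstacle from the Dirichlet-to-Neumann map by means of solutions of the Helmholtz equation that approximate a fundamental solution away from a needle. Ikehata proved, for small wave numbers, that the resulting indicator sequence converges if the needle avoids the obstacle, and blows up if the needle enters the obstacle or ends on its boundary. In this paper a short proof of this theorem is given. It rests on one test function and on weak compactness, and it works for Lipschitz boundaries with no smallness condition on the wave number.

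\noindent
AMS: 35R30
\end{abstract}

\section{Introduction}

An obstacle hidden in a known medium can be located by pushing a virtual needle into the medium and watching for the blowup of a quantity computed from boundary data. This is the idea of the probe method, which Ikehata introduced in \cite{I1} and applied to obstacles for the Helmholtz equation in \cite{I2} (see \cite{EP} for a numerical study).

Our purpose is to give a short and self-contained proof of the main theorem of \cite{I3}, which describes what happens before and after the needle reaches the obstacle. We keep the setting of that paper.

Let $m=2$ or $3$. The medium is a bounded Lipschitz domain $\Omega\subset\mathbb R^m$. The obstacle is a Lipschitz open set $D$ such that $\overline D\subset\Omega$ and
\[
E=\Omega\setminus\overline D
\]
is connected. Fix $k\ge0$, and write $\nu$ for the outward unit normal of $E$. For $f\in H^{1/2}(\partial\Omega)$ consider the problems
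\begin{gather}
\triangle u+k^2u=0\ \text{in }E,\qquad
\frac{\partial u}{\partial\nu}=0\ \text{on }\partial D,\qquad
u=f\ \text{on }\partial\Omega,\label{pu}\\
\triangle v+k^2v=0\ \text{in }\Omega,\qquad v=f\ \text{on }\partial\Omega.\label{pv}
\end{gather}
Throughout, both are assumed to have only the trivial $H^1$ solution when $f=0$. They are then uniquely solvable, and define the Dirichlet-to-Neumann maps $\Lambda_Df=\partial u/\partial\nu|_{\partial\Omega}$ and $\Lambda_0f=\partial v/\partial\nu|_{\partial\Omega}$.

Let $G_k$ be the standard fundamental solution. We need only that it is locally integrable, smooth away from the origin, and satisfies, for some $c>0$,
\begin{equation}\label{G}
(\triangle+k^2)G_k=-\delta,\qquad
|\nabla G_k(y)|\ge c|y|^{1-m}\ \text{ for small }y\ne0.
\end{equation}

A \emph{needle with tip at} $x\in\Omega$ is an injective piecewise linear curve $\sigma:[0,1]\to\overline\Omega$ with $\sigma(0)\in\partial\Omega$, $\sigma(]0,1])\subset\Omega$ and $\sigma(1)=x$. Its image is also denoted by $\sigma$.

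\begin{definition}
A sequence $\xi=\{v_n\}$ of $H^1(\Omega)$ solutions of $\triangle v+k^2v=0$ is a \emph{needle sequence} for $(x,\sigma)$ if $v_n\to G_k(\,\cdot-x)$ and $\nabla v_n\to\nabla G_k(\,\cdot-x)$ in $L^2(K)$ for every compact set $K\subset\Omega\setminus\sigma$. Its \emph{indicator sequence} is
\[
I(x,\sigma,\xi)_n=\int_{\partial\Omega}\{(\Lambda_0-\Lambda_D)\overline{f_n}\}f_n\,dS,
\qquad f_n=v_n|_{\partial\Omega}.
\]
\end{definition}

The result in question is Theorem 2.1 of \cite{I3}.

\begin{theorem}[Ikehata]\label{old}
Let $D$ consist of Lipschitz domains $D_1,\dots,D_N$ with disjoint closures. Suppose that
\begin{equation}\label{small}
k^2C_0^2\le1,\qquad 8k^2C_j^2<1\quad(j=1,\dots,N),
\end{equation}
where $C_0$ is a Poincar\'e constant of $E$ for functions vanishing on $\partial\Omega$, and $C_j$ is one of $D_j$ for functions of mean zero. Then the indicator sequence of any needle sequence for $(x,\sigma)$ converges if $\sigma\cap\overline D=\emptyset$. It tends to $\infty$ if $x\in E$ and $\sigma\cap D\ne\emptyset$, and also if $x\in\overline D$.
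\end{theorem}

In \cite{I3} the convergence is taken from an argument in \cite{I2}, and the blowup is proved in two stages. The first is the blowup of $\nabla v_n$ along the needle. It is carried from the tip to the other points through a thin $C^2$ domain on which the Dirichlet problem is well posed, by an interior estimate, a trace estimate and a boundary estimate based on $H^2$ regularity. The second stage controls the negative terms in the indicator sequence by three Poincar\'e inequalities and an exhaustion of $\Omega\setminus\sigma$. This is where \eqref{small} is needed.

Recently Ikehata \cite{I6} removed the smallness condition, answering Open problem 1.1 of \cite{I4}; he also treats impedance and sound-soft obstacles. His proof keeps the first stage. For the second, he shows that $\|v_n\|_{L^2(D)}/\|\nabla v_n\|_{L^2(D)}\to0$ by the Poincar\'e--Sobolev inequality and H\"older's inequality near the needle, and then applies a lower estimate of the indicator sequence from \cite{I5}. That estimate, and hence the theorem, is stated for $C^{1,1}$ boundaries.

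In this paper both stages are replaced. For the first, we test the equation against a plane wave that is cut off where the needle lies in $D$. For the second, we divide $v_n$ by its $H^1(D)$ norm and note that the quotient tends weakly to zero. No auxiliary domain, elliptic regularity estimate or Poincar\'e inequality is needed, and we obtain Theorem \ref{old} for Lipschitz boundaries without \eqref{small}.

Several ingredients are not new. The integral identity in Proposition \ref{id} is from \cite{I2}, and the use of a cone at the tip is from \cite{I3}. That the $L^2$ terms are negligible because the needle has measure zero is the point of \cite{I6}. Normalizing and applying Rellich's theorem is a standard device, and positivity up to a compact perturbation also underlies the monotonicity method of \cite{HPS}. Our test function adapts the classical proof, by integration, that polynomials cannot approximate $1/z$ uniformly on the unit circle.

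\section{Blowup of the indicator sequence}

In this section we fix $x\in\Omega$, a needle $\sigma$ with tip at $x$ and a needle sequence $\xi=\{v_n\}$ for $(x,\sigma)$, and put $G=G_k(\,\cdot-x)$. Besides the trace theorem, we use three standard facts about a bounded Lipschitz open set $U$ (see \cite{AF}): the embedding $H^1(U)\subset L^2(U)$ is compact (Rellich's theorem); there is a bounded linear extension operator $H^1(U)\to H^1(\mathbb R^m)$; every point of $\overline U$ is the vertex of a finite open cone contained in $U$.

We begin with two lemmas.

\begin{lemma}\label{weak}
Let $\{g_n\}$ be bounded in $H^1(D)$, and let $g_n\to g$ in $L^2(K)$ for every compact $K\subset D\setminus\sigma$. Then $g\in H^1(D)$ and $g_n\to g$ weakly in $H^1(D)$.
\end{lemma}

\begin{proof}
Every subsequence has a further subsequence that converges weakly in $H^1(D)$. The limit equals $g$ a.e.\ on each $K$, hence a.e.\ in $D$, because $\sigma$ is closed and has measure zero.
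\end{proof}

\begin{lemma}\label{blow}
If $x\in\overline D$ or $\sigma\cap D\ne\emptyset$, then $\|v_n\|_{H^1(D)}\to\infty$.
\end{lemma}

\begin{proof}
Otherwise we may pass to a subsequence that is bounded in $H^1(D)$. By Lemma \ref{weak}, $G\in H^1(D)$ and $v_n\to G$ weakly in $H^1(D)$.

If $x\in\overline D$, then $D$ contains a cone with vertex at $x$. By \eqref{G}, the integral of $|\nabla G|^2$ over this cone is at least a positive multiple of $\int_0^\rho r^{1-m}dr=\infty$ for some $\rho>0$. This contradicts $G\in H^1(D)$.

Hence $x\notin\overline D$, and $\sigma(s)\in D$ for some $s\in\,]0,1[$. The compact sets
\[
A=\sigma([s,1])\setminus D,\qquad B=\sigma([0,s])\setminus D
\]
are disjoint since $\sigma$ is injective, and $x\in A\subset\Omega$. Take $\chi\in C_0^\infty(\Omega\setminus B)$ with $\chi=1$ near $A$, and set
\[
\psi(y)=(\triangle+k^2)\bigl(\chi(y)e^{iky_1}\bigr).
\]
The equations for $v_n$ and $G$ give, for every $n$,
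\begin{equation}\label{test}
\int_\Omega(v_n-G)\psi\,dy=\chi(x)e^{ikx_1}=e^{ikx_1}.
\end{equation}
Since $e^{iky_1}$ solves the Helmholtz equation, $\psi$ vanishes near $A\cup B=\sigma\setminus D$. Thus $K=(\operatorname{supp}\psi)\setminus D$ is a compact subset of $\Omega\setminus\sigma$. The integral in \eqref{test} is the sum of the integrals over $K$ and over $D$. The first tends to $0$ by the definition of a needle sequence, and the second by weak convergence. This contradicts $|e^{ikx_1}|=1$.
\end{proof}

To pass from $v_n$ to the indicator sequence, write
\[
a_U(p,q)=\int_U(\nabla p\cdot\nabla\overline q-k^2p\overline q)\,dy.
\]
The next statement is a form of the identity of \cite{I2}. It is proved in the Appendix.

\begin{proposition}\label{id}
There is a bounded linear operator $R:H^1(D)\to H^1(E)$ such that, whenever $v\in H^1(\Omega)$ solves \eqref{pv},
\[
\int_{\partial\Omega}\{(\Lambda_0-\Lambda_D)\overline f\}f\,dS=Q(v|_D),
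\quad\text{where}\quad
Q(g)=a_D(g,g)+a_E(Rg,Rg).
\]
\end{proposition}

We can now prove the main result, which contains Theorem \ref{old}.

\begin{theorem}\label{main}
Let $\Omega$, $D$ and $k\ge0$ be as in Section 1; condition \eqref{small} is not assumed. For every $x\in\Omega$, needle $\sigma$ with tip at $x$ and needle sequence $\xi$ for $(x,\sigma)$ the following hold.

{\rm(a)} If $\sigma\cap\overline D=\emptyset$, then $\{I(x,\sigma,\xi)_n\}$ converges.

{\rm(b)} If $x\in\overline D$ or $\sigma\cap D\ne\emptyset$, then $\lim_{n\to\infty}I(x,\sigma,\xi)_n=\infty$.
\end{theorem}

\noindent
As in \cite{I3}, nothing is asserted about a needle that has its tip in $E$ and touches $\partial D$ without entering $D$.

\begin{proof}
By Proposition \ref{id}, $I(x,\sigma,\xi)_n=Q(v_n|_D)$.

(a) Here $\overline D$ is a compact subset of $\Omega\setminus\sigma$, so $v_n\to G$ in $H^1(D)$. Since $Q$ is continuous on $H^1(D)$, the indicator sequence converges to $Q(G|_D)$.

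(b) By Lemma \ref{blow}, $t_n=\|v_n\|_{H^1(D)}\to\infty$. For large $n$ put $g_n=v_n|_D/t_n$. Then $\|g_n\|_{H^1(D)}=1$, and $g_n\to0$ in $L^2(K)$ for every compact $K\subset D\setminus\sigma$, because $\{v_n\}$ is bounded in $L^2(K)$. By Lemma \ref{weak}, $g_n\to0$ weakly in $H^1(D)$. Since $R$ is bounded and linear, $Rg_n\to0$ weakly in $H^1(E)$. By Rellich's theorem both sequences tend to $0$ strongly in $L^2$. Dropping the term $\|\nabla Rg_n\|_{L^2(E)}^2$ from $Q(g_n)$, we get
\[
\frac{I(x,\sigma,\xi)_n}{t_n^2}=Q(g_n)
\ge1-(1+k^2)\|g_n\|_{L^2(D)}^2-k^2\|Rg_n\|_{L^2(E)}^2\longrightarrow1.
\]
Therefore $I(x,\sigma,\xi)_n\ge t_n^2/2$ for all large $n$, and (b) follows.
\end{proof}

The existence of needle sequences plays no part in Theorem \ref{main}. It comes from the Runge approximation property (see Proposition 1.1 of \cite{I3}), and it turns the theorem into a characterization of the obstacle, as in Corollary 2.1 of \cite{I3}.

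\begin{corollary}
Suppose that every needle has a needle sequence. Then $E$ consists exactly of those $x\in\Omega$ for which $\sup_nI(x,\sigma,\xi)_n<\infty$ for some $\sigma$ and $\xi$.
\end{corollary}

\begin{proof}
By (b), no $x\in\overline D$ has this property. Let $x\in E$. Since $E$ is open and connected and $\overline D\subset\Omega$, some polygonal path runs from a point of $\partial\Omega$ through $E$ to $x$. Removing its loops gives a needle to which (a) applies.
\end{proof}

\section{Remark}

The earlier results on needle sequences follow from the same argument. Lemmas \ref{weak} and \ref{blow} remain true when $D$ is replaced by any Lipschitz open set $U$ with $\overline U\subset\Omega$, and so does the proof that $g_n\to0$ in $L^2$. Thus, if $x\in\overline U$ or $\sigma\cap U\ne\emptyset$, then
\[
\|\nabla v_n\|_{L^2(U)}\to\infty,\qquad
\frac{\|v_n\|_{L^2(U)}}{\|\nabla v_n\|_{L^2(U)}}\to0.
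\]
For a small cone or ball $U$, the first limit gives Lemmas 2.1 and 2.2 of \cite{I3}. The second is the conclusion of Theorem 1.3 of \cite{I6}.

\appendix
\section{Appendix. An integral identity}

\begin{proof}[Proof of Proposition \ref{id}]
Let $H=\{\varphi\in H^1(E):\varphi=0\text{ on }\partial\Omega\}$. The weak solution of \eqref{pu} is the function $u\in H^1(E)$ with trace $f$ on $\partial\Omega$ such that $a_E(u,\varphi)=0$ for all $\varphi\in H$. Since the equations have real coefficients, the weak definition of the normal derivative gives
\begin{equation}\label{dn}
\int_{\partial\Omega}\{(\Lambda_0-\Lambda_D)\overline f\}f\,dS=a_\Omega(v,v)-a_E(u,u).
\end{equation}

Fix a bounded linear extension operator $\varphi\mapsto\tilde\varphi$ from $H^1(E)$ to $H^1(\Omega)$; it maps $H$ into $H_0^1(\Omega)$. By Rellich's theorem, $a_E$ is a compact perturbation of the inner product of $H$, and by our assumption on \eqref{pu} its kernel in $H$ is trivial. So the Fredholm alternative gives a bounded linear operator $R:H^1(D)\to H$ with
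\[
a_E(Rg,\varphi)=a_D(g,\tilde\varphi)\qquad\text{for all }g\in H^1(D),\ \varphi\in H.
\]
Put $w=R(v|_D)$. For $\varphi\in H$ we have
\[
a_E(v+w,\varphi)=a_E(v,\varphi)+a_D(v,\tilde\varphi)=a_\Omega(v,\tilde\varphi)=0,
\]
so $u=v+w$ in $E$. In particular $a_E(u,w)=0$, and hence
\[
a_E(v,v)=a_E(u-w,u-w)=a_E(u,u)+a_E(w,w).
\]
As $a_\Omega(v,v)=a_D(v,v)+a_E(v,v)$, the right-hand side of \eqref{dn} equals $a_D(v,v)+a_E(w,w)=Q(v|_D)$.
\end{proof}

\end{document}
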